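\documentstyle[12pt]{article}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Finite automata everywhere?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em We ask which quantum systems can be imitated by a complementarity game. For every finite set of quantum measurements there is a finite automaton which never contradicts a certain quantum prediction, however long it is questioned. It stores a wave function modulo a prime. This is asymptotically optimal: yes-no measurements in dimension $d$ with denominators up to $H$ cost $(1+o(1))\,d\log_2H$ bits, for large $d$ and $H$ superpolynomial in $d$. A single finite automaton for all yes-no measurements exists only if $d\le2$.}
\end{abstract}

\section{Complementarity games after Kochen and Specker}

Some finite automata resemble quantum systems. Following Moore \cite{moore}, Svozil \cite{svozil} put a three-state automaton into a black box and showed that its propositions form the same lattice as three spin measurements on an electron. He remarked that this extends to countably many directions, and that the remaining difference from the quantum particle has no operational relevance.

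Does the resemblance survive in higher dimensions? Does it survive a second measurement, or a millionth? And how large must the box be?

The original construction does not answer these questions. From dimension three on, the Kochen-Specker theorem \cite{ks} rules out a general representation of quantum propositions by sets of automaton states. Moreover, the three-state automaton imitates only the first measurement: having said no to a question, it says yes when the question is repeated. We shall therefore compare entire sequences of measurements.

Let us fix some terms. A {\em measurement} $x$ on ${\bf C}^d$ is a finite list of matrices $K_{x,y}$, one for each outcome $y$, with $\sum_yK_{x,y}^*K_{x,y}=I$. Unitary gates are included, and coarser measurements arise by merging outcomes. A {\em test} is an orthogonal projector $P$, with the outcomes yes ($P$) and no ($I-P$). To a {\em history} $h=(x_1,y_1)\ldots(x_r,y_r)$ belongs the product
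$$K_h=K_{x_r,y_r}\cdots K_{x_1,y_1}.$$
The history is {\em possible} if $K_h\ne0$.

An {\em automaton} reads a measurement, prints an outcome and changes its state, in a way determined by the input and the current state. It is {\em sound} if all the histories it produces from its initial state are possible. Let $N({\cal F})$ be the least number of states of a sound automaton for the family $\cal F$. Then $\log_2N({\cal F})$ is the memory cost of all certain quantum predictions, as defined by Kleinmann, G\"uhne, Portillo, Larsson and Cabello \cite{kleinmann}. Random transitions do not lower this cost, since one may fix one transition of positive probability for every state and input.

What is known? For the Peres-Mermin square, $5\le N\le10$ \cite{kleinmann}. For the fifteen two-qubit Pauli tests, $6\le N\le27$, and $O(n^2)$ bits suffice for Pauli tests on $n$ qubits; see Trandafir, Kelleher and Cabello \cite{tkc}, who also survey the subject. These upper bounds rest on the fact that only finitely many quantum states are ever reached. Lower bounds of order $d$ bits come from communication complexity \cite{bcw,bct}, and have been stated for automata by Prakash \cite{prakash}. In a fixed dimension, unbounded memory is known to be necessary if one admits unitary gates \cite{galvao,ay,ng}, or if one insists on the exact probabilities for all times \cite{cabello,tavakoli}.

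We know of no earlier result which guarantees that $N({\cal F})$ is finite for an arbitrary finite $\cal F$. In general infinitely many quantum states are reached, and rounding them is of no help in deciding whether a probability is exactly zero. Nevertheless, the following holds.

\begin{theorem}
Let $\cal F$ be a finite family of measurements on ${\bf C}^d$, $\varrho$ a density matrix, and $r$ a positive integer. There is a finite automaton with a randomly chosen initial state such that

(a) the first $r$ outcomes have exactly the quantum distribution, under every adaptive choice of measurements;

(b) every history it produces, of any length, has positive quantum probability.

In particular, $N({\cal F})$ is finite.
\end{theorem}

Thus every finite quantum experiment has its complementarity game. To measure the size of the game, let ${\cal T}(d,H)$ consist of all tests $P$ on ${\bf C}^d$ for which $DP$ has entries in ${\bf Z}[i]$ for some integer $1\le D\le H$.

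\begin{theorem}
For $d\ge22$ and $H\ge7$,
$$\frac12\left(\frac{H}{2^{28}d}\right)^{d-21}\le N({\cal T}(d,H))\le2\,(2H)^{d-1}.$$
Hence the memory cost is $(1+o(1))\,d\log_2H$ bits as $d\to\infty$ and $\log H/\log d\to\infty$.
\end{theorem}

The small dimensions behave in three different ways.

\begin{theorem}
(a) For all tests on ${\bf C}^2$ together, one state suffices.

(b) The largest value of $N$ over families of at most $m$ tests on ${\bf C}^3$ lies between $\sqrt m/22$ and $m$. For $d\ge3$, no finite automaton is sound for all tests on ${\bf C}^d$.

(c) For every $k\ge1$ there are five tests on ${\bf C}^4$ with $N\ge2^k$.
\end{theorem}

The automata are built in Section 2, and the lower bounds are proved in Section 3. In Section 4 we show that contextuality alone has a bounded cost in each dimension, and that $N$ is uncomputable.

\section{Prediction modulo a prime}

The idea is to round in an arithmetic sense. A number which is nonzero modulo a prime is nonzero, and arithmetic modulo a prime accumulates no error.

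This device has a long history. It underlies Mal'cev's theorem that finitely generated linear groups are residually finite \cite{malcev}. It has been applied to Kochen-Specker colourings by Godsil and Zaks \cite{gz}, Meyer \cite{meyer}, and Ben-Zvi, Ma and Reyes \cite{bmr}. Amplitudes in finite fields and rings have been studied by Schumacher and Westmoreland \cite{sw} and by de Beaudrap \cite{beaudrap}. Here we use such a finite theory to imitate the ordinary one. We need one algebraic fact: a field which is finitely generated as a ring is finite \cite[Ch.~7, Ex.~6]{am}.

Let us prove Theorem 1. Start with a vector $\psi$, scaled so that one of its coordinates is $1$. Let $R$ be the subring of ${\bf C}$ generated by the coordinates of $\psi$ and the entries of all $K_{x,y}$ and $K_{x,y}^*$. Its quotient by a maximal ideal is a finite field $F$. Denote reduction to $F$ by a tilde.

The states of the automaton are the one-dimensional subspaces of $F^d$. It starts at $\widetilde\psi$. In the state spanned by $v$, on input $x$, it prints the first $y$ with $\widetilde{K_{x,y}}v\ne0$ and moves to the span of this vector. There always is such a $y$, because
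$$\sum_y\widetilde{K_{x,y}^*}\;\widetilde{K_{x,y}}\,v=v\ne0.$$
By induction, after a history $h$ the state is spanned by the reduction of $K_h\psi$. This reduction is nonzero, so $K_h\psi\ne0$. The automaton is therefore sound, and it has $(|F|^d-1)/(|F|-1)$ states.

It remains to add the probabilities. Draw a table which assigns an outcome to every input word of length at most $r$. Do this recursively, using the Born probability conditioned on the history along that word. There are finitely many tables, and the initial state is one of them. During the first $r$ steps the automaton remembers its input and answers from the table. Multiplying the conditional probabilities gives (a).

The resulting history $h$ has positive probability, so $K_h\psi\ne0$ for some $\psi$ in the range of $\varrho$. Control now passes to the automaton constructed above for the vector $K_h\psi$. Only finitely many such automata are needed, and (b) follows.

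There is a consequence for the theory of computation. Gainutdinova and Yakary{\i}lmaz \cite{gy} showed that a promise problem over a one-letter alphabet which is solved exactly by a one-way quantum finite automaton is also solved by a deterministic finite automaton. They left open whether the same holds for two letters. It holds for every finite alphabet. Regard the operation for each letter, and the final accept-reject measurement, as members of $\cal F$. Run the automaton above, and accept in those states in which it would answer ``accept.'' On a promised word the wrong answer has probability zero, so it is never given.

Now for the upper bound in Theorem 2. For $H\ge7$ there is a prime $p\equiv1\pmod4$ with $H<p\le2H$ \cite{breusch}. Modulo $p$, the number $-1$ is a square and all denominators up to $H$ are invertible. So we may take for $F$ the field with $p$ elements, and for $\psi$ a coordinate vector. This gives at most $2p^{d-1}$ states.

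In low dimensions no arithmetic is needed. Trivial tests are answered in the only possible way. On ${\bf C}^2$, select one line from every pair of orthogonal lines, and always give the selected outcome. No two selected lines are orthogonal, so no product vanishes. This is Theorem 3(a).

On ${\bf C}^3$, each of $m$ nontrivial tests has an outcome of rank one, say the line of $w_j$ for test $j$. Take the states $1,\ldots,m$ and start in state $1$. In state $l$, answer test $j$ with $w_j$ and move to $j$, unless $w_j\perp w_l$. In that case give the other answer and stay. Then $K_hw_1$ is always a nonzero multiple of the vector named by the state. This is the upper bound in Theorem 3(b).

\section{Confusion games}

Why can the automaton not be much smaller? A small automaton must confuse two nearby quantum states, and at first this does no harm. But the confusion forces some of its answers. The experimenter can use the forced answers to drag one of the two states around, much as in the Zeno-type steering of Aharonov and Vardi \cite{av}. We shall see that the confused states can be driven apart until they are orthogonal.

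Fix a sound automaton for a family of tests. Write $[u]$ for the projector onto the line of $u$. Say that a state $s$ {\em holds} a vector $\psi\ne0$ if some input word leads to $s$ with a history $h$ for which $K_h$ has range ${\bf C}\psi$. Two vectors are {\em confused} if some state holds both. Soundness gives two rules, which we shall use throughout.

\begin{itemize}
\item If $s$ holds $\alpha$ and $P\alpha=\alpha$, the answer to $P$ is yes. The next state holds $\alpha$, and it holds $Pb$ for every $b$ held by $s$.
\item Orthogonal vectors $b,b'$ are never confused if the test $[b]$ is available. One of them would forbid the answer no, and the other the answer yes.
\end{itemize}

Let $A$ be a finite set of vectors, called {\em pivots}, each held by some state, and let $e$ be a further vector. Let $\cal L$ be a set of nonzero complex numbers, called {\em levels}, with finitely many members in each annulus $0<R_1\le|t|\le R_2$. Let ${\cal L}(\alpha)$ be the set of levels $t$ for which $\alpha$ is confused with $\alpha+te$.

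\begin{lemma}
Suppose there is a number $\Theta>0$ such that, whenever a state $s$ holds two distinct pivots $\alpha$ and $\alpha'$,

(i) ${\cal L}(\alpha)$ is not empty;

(ii) if $s$ also holds $\alpha'+te$ for a level $t$ with $|t|<\Theta$, then ${\cal L}(\alpha)$ contains some $t'$ with $|t'|>|t|$;

(iii) $s$ does not hold $\alpha+te$ for any level $t$ with $|t|\ge\Theta$.

Then the automaton has at least $|A|$ states.
\end{lemma}

To see this, assign to each pivot $\alpha$ a state $s(\alpha)$ which holds it. If ${\cal L}(\alpha)$ is not empty, require that $s(\alpha)$ also hold $\alpha+t(\alpha)e$. Here $t(\alpha)\in{\cal L}(\alpha)$ has modulus at least $\Theta$ if possible, and maximal modulus otherwise.

Suppose that $s(\alpha)=s(\alpha')$ with $\alpha\ne\alpha'$. By (i), both $t(\alpha)$ and $t(\alpha')$ are defined. By (iii), both have modulus less than $\Theta$, so both are maximal. We may assume $|t(\alpha)|\le|t(\alpha')|$. Then (ii) contradicts the maximality of $t(\alpha)$. Hence the assignment is injective.

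\subsection*{A spin-one particle}

We first apply the lemma to real vectors in ${\bf C}^3$. Write $[a,u]$ for the projector onto the plane spanned by $a$ and $u$.

Begin with the coordinate test $[e_3]$. If the answer is no, put $e=e_3$, and otherwise put $e=e_1$. In either case the range of $K_h$ lies in $e^\perp$. The family will contain the tests below for both values of $e$.

Let $J\ge2$ and $\theta=\pi/(2J)$. In the plane $e^\perp$ take unit vectors $a_0,\ldots,a_{J-1}$ at the angles $0,\theta,\ldots,(J-1)\theta$. Let $b_j$ be $a_j$ turned by a right angle. The test $[a_j]$ leads to a state which holds $a_j$ or $b_j$. So in one of the two groups $\{a_j\}$ and $\{b_j\}$ at least $J/2$ vectors are held. These are the pivots.

Put $\lambda=1/\cos\theta$ and $t_0=\sin^2\theta$. The levels are $t_0,\lambda t_0,\ldots,T$, where $T$ is the first term with $T\ge1/t_0$. Put $\Theta=T$. For distinct pivots $a,a'$ let
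$$c=a\cdot a',\qquad z=a'/c-a.$$
Then $0<c\le\cos\theta$, the vector $z$ is orthogonal to $a$ and $e$, and $1+|z|^2=1/c^2$. A state which holds $a'$ holds $a+z$.

For a unit vector $f\perp a$ and $0<\mu\le1$, choose $x\perp a,f$ with $|x|^2=1/\mu-1$. The test $G(f,\mu)=[a,f+x]$ maps $a+tf$ to $a+t\mu(f+x)$. In particular, $G(e,\mu)$ followed by $[a,e]$ multiplies the level by $\mu$. All these planes contain $a$, so the answers are forced.

(i) The tests $[a,e+z]$ and $[a,e]$ turn $a+z$ into $a+(1-c^2)e$. Multiply the level by $t_0/(1-c^2)\le1$ to reach $t_0$.

(ii) The test $[a,e]$ turns $a'+te$ into a multiple of $a+(t/c)e$. Multiply the level by $c\lambda\le1$ to reach $\lambda t$.

(iii) Suppose a state holds $a$, $a+z$ and $a+Te$. Let $f=c(e-z)$, a unit vector. The test $[a,f]$ turns the last two vectors into $a-\beta f$ and $a+\beta'f$, where $\beta=(1-c^2)/c$ and $\beta'=cT$. Put $\kappa=\beta\beta'=T(1-c^2)\ge1$. After $G(f,1/\kappa)$ they become
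$$a-(\beta/\kappa)(f+x)\quad\mbox{and}\quad a+(\beta'/\kappa)(f+x),\qquad|f+x|^2=\kappa.$$
These are orthogonal. One more test gives a contradiction.

We have used seven tests for each ordered pair of pivots. With two groups and two values of $e$, the family has at most $28J(J-1)+2J+1\le28J^2$ members. By Lemma 1 it needs at least $J/2$ states. Taking $J=\lfloor\sqrt{m/28}\rfloor$ gives $N\ge\sqrt m/22$ for $m\ge112$, and for smaller $m$ this bound is trivial.

In dimension $d\ge3$, ask the coordinate tests one after another. Not all answers can be no, so some state holds a coordinate vector. From there on, play the above game in a three-dimensional subspace containing that vector. Since $J$ is arbitrary, no finite automaton is sound for all tests. This completes Theorem 3(b).

\subsection*{Many dimensions}

For Theorem 2 we need almost $H^d$ pivots, and every test must have a denominator at most $H$. We may assume $H\ge2^{28}d$, since otherwise the bound is trivial. Put
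$$q=\lfloor(H/2^{25})^{1/2}\rfloor,\qquad Q=8q,\qquad n=2Q^2.$$
Then $H\ge2^{18}n$ and $q^2\ge H/2^{27}$. Inner products are conjugate linear in the first argument.

As before, some state holds a coordinate vector. Call it $f$. Name the other coordinate vectors $v_1,\ldots,v_{d-19}$, then $e,e',g$, and regard the remaining fifteen as {\em workspace}. Let $W$ be the span of $e,e',g$ and the workspace. Tests described on a few coordinates are understood to act as the identity on all others.

The first task is to do exact arithmetic with projectors. Say that a number $\nu$ can be {\em applied} to a coordinate if there is a sequence of tests in ${\cal T}(d,H)$ with the following property. The tests involve only that coordinate and the workspace. On vectors with zero workspace, their product multiplies that coordinate by $\nu$ and changes nothing else.

\begin{lemma}
The following numbers can be applied:

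(a) every fraction $C/D$ with integers $0\le C\le D$ and $1\le D\le H$, using three workspace coordinates;

(b) every $\nu=\xi/(D_1\cdots D_6)$ with $\xi\in{\bf Z}[i]$, integers $1\le D_j\le H$, and $|\nu|<1/169$.
\end{lemma}

For (a), use the four-square theorem to write $C(D-C)=|b_1|^2+|b_2|^2$ with $b_1,b_2\in{\bf Z}[i]$. Put
$$B=\left(\begin{array}{cc}b_1&-\bar b_2\\b_2&\bar b_1\end{array}\right),\qquad P=\frac1D\left(\begin{array}{cc}C\,I_2&B^*\\B&(D-C)\,I_2\end{array}\right).$$
Since $B^*B=BB^*=C(D-C)I_2$, the matrix $P$ is a projector. Follow it by the projector onto the first of its four coordinates.

For (b), the real and imaginary parts of $169\nu$ have modulus less than one. Each is therefore, up to sign, a mixed-radix expansion $\sum_{j=1}^6C_j/(D_1\cdots D_j)$ with $0\le C_j<D_j$. So
$$169\nu=\sum_{j=1}^{12}u_j\nu_j,$$
where $u_j\in\{\pm1,\pm i\}$ and each $\nu_j$ is a product of fractions of type (a). Let $w_0$ be the given coordinate vector, and let $w_1,\ldots,w_{12}$ be in the workspace. The test $[w_0+\cdots+w_{12}]$ maps $w_0$ to $\frac1{13}\sum_jw_j$. Using the three remaining workspace coordinates, apply $0$ to $w_0$ and $\nu_j$ to $w_j$. The tests $[w_0+\sum_{j\ge1}\bar u_jw_j]$ and $[w_0]$ then produce $\nu w_0$.

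Next we need levels which are closely spaced, and by which one can divide. Let $\cal L$ consist of the numbers
$$t=2^a\,x\,(y+1)/y,$$
where $a\in{\bf Z}$, and $x$, $y$, $y+1$ are nonzero Gaussian integers of squared modulus at most $H$. Note that
\begin{equation}
1/2\le|x(y+1)/y|\le2\sqrt H. \label{size}
\end{equation}
In particular, every annulus contains only finitely many levels.

\begin{lemma}
For every complex $\tau\ne0$ there is a level $t$ with $|t/\tau-1|<1/(169Q^2)$.
\end{lemma}

Indeed, put $R=64Q$. After scaling by a power of two we may assume $R\le|\tau|<2R$. Choose $x\in{\bf Z}[i]$ within distance $1$ of $\tau-3$. Then $\Delta=\tau-x$ satisfies $2\le|\Delta|\le4$. Choose $y\in{\bf Z}[i]$ within distance $1$ of $x/\Delta$. Then $|y|\ge R/4-2\ge R/5$. Also $x$, $y$ and $y+1$ are nonzero and have modulus at most $3R\le\sqrt H$. Finally,
$$|x(y+1)/y-\tau|=|\Delta|\,|x/\Delta-y|/|y|\le20/R.$$
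The relative error is at most $20/R^2<1/(169Q^2)$.

Now for the pivots. Consider the vectors $k=\sum_jk_jv_j$ with $|k|=Q$, in which the real and imaginary parts of all $k_j$ are nonnegative multiples of $8$. Choose $2(d-21)$ of these real coordinates freely between $0$ and $Q/\sqrt{2d}$, and fill in the last four by the four-square theorem. This gives at least
$$(q^2/2d)^{d-21}\ge(H/2^{28}d)^{d-21}$$
vectors. Starting from a state which holds $f$, the test $[Qf+k]$ leads to a state which holds $Qf+k$ or $Qf-k$. One of the signs occurs for at least half of the vectors $k$. These vectors $Qf\pm k$ are the pivots, and we absorb the common sign into $k$. By Lemma 1, the lower bound in Theorem 2 will follow once we verify (i)--(iii) with $\Theta=2^{16}n$.

Let $\alpha=Qf+k$ and $\alpha'=Qf+k'$ be distinct pivots, and put $c=\langle\alpha,\alpha'\rangle/n$. Then $nc\in{\bf Z}[i]$. Also $c\ne0$, because ${\rm Re}\langle k,k'\rangle\ge0$. Moreover,
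$$|nc|^2=|Q^2+\langle k,k'\rangle|^2\le2Q^4+2Q^2\,{\rm Re}\langle k,k'\rangle=n^2-Q^2|k-k'|^2.$$
As $|k-k'|\ge8$, it follows that
\begin{equation}
|c|\le1-8/Q^2. \label{gap}
\end{equation}
Let $S$ be the projector onto ${\bf C}\alpha\oplus W$. It has denominator $n$. Every test used below, except the very last, fixes $\alpha$.

(i) Choose $j$ with $\delta=k'_j-k_j\ne0$, so that $8\le|\delta|\le2Q$. Put
$$w=Qv_j-\bar k_jf-Qe.$$
Then $\langle w,\alpha\rangle=0$, $\langle w,\alpha'\rangle=Q\delta$ and $|w|^2\le3Q^2$. The projector onto $w^\perp$, followed by $S$, turns $\alpha'$ into
$$c\alpha+(Q^2\delta/|w|^2)\,e.$$
Let $t_0=2^{-7}$, which is a level. The number $t_0c|w|^2/(Q^2\delta)$ has modulus at most $3\cdot2^{-10}$, and it can be written with the denominators $2^7$, $n$, $Q^2$ and $|\delta|^2$. Apply it to $e$ by Lemma 2(b). This shows that $t_0\in{\cal L}(\alpha)$.

The same procedure with $e'$ in place of $e$ turns $\alpha'$ into a multiple of $\alpha+t_0e'$, by tests which fix both $\alpha$ and $e$. We shall need this in (iii).

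(ii) The test $S$ turns $\alpha'+te$ into a multiple of $\alpha+(t/c)e$. Put $\mu=Q^4/(Q^2+1)^2$. By Lemma 3 there is a level
$$t'=(1+\varepsilon)\,\mu\,t/c\qquad\mbox{with}\quad|\varepsilon|<1/(169Q^2).$$
By (\ref{gap}), $|t'/t|\ge(1-3/Q^2)/(1-8/Q^2)>1$. It remains to multiply the $e$-coordinate by exactly $(1+\varepsilon)\mu$. Consider
$$\nu=Q^2\varepsilon=\frac{(Q^2+1)^2\,(nc)}{Q^2\,n}\cdot\frac{t'}{t}-Q^2.$$
Write $t=2^ax(y+1)/y$ and $t'=2^{a'}x'(y'+1)/y'$. Then $\nu$ can be written with the six denominators
$$Q^2,\quad n,\quad|y'|^2,\quad|x|^2,\quad|y+1|^2,\quad\max(1,2^{a-a'}).$$
The last of these is at most $4\sqrt H\le H$, by (\ref{size}) and $|t'|>|t|$. Since $|\nu|<1/169$, the number $\nu$ can be applied.

On the span of $e$ and $g$, use the test $[Qe+g]$, apply $\nu$ to $g$, use $[Qe+g]$ again, and finish with $[e]$. This multiplies $e$ by
$$\frac{Q^2(Q^2+\nu)}{(Q^2+1)^2}=(1+\varepsilon)\mu.$$
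Hence $t'\in{\cal L}(\alpha)$.

(iii) Suppose a state holds $\alpha$, $\alpha'$ and $\alpha+te$, for a level $t$ with $|t|\ge2^{16}n$. First turn $\alpha'$ into $\alpha+t_0e'$ as in (i). Then apply $1/2$ to $e$ repeatedly, until $2^{16}n\le|t|<2^{17}n$. Now $t=2^ax(y+1)/y$ with $2^a\le2^{18}n\le H$, by (\ref{size}).

Put $T=2^8n$. The number $T/t$ has modulus at most $2^{-8}$ and the denominators $\max(1,2^a)$, $|x|^2$ and $|y+1|^2$. Apply it to $e$. We arrive at a state which holds $\alpha$, $\alpha+t_0e'$ and $\alpha+Te$. The test $[e-e']$ on the span of $e$ and $e'$ turns the last two vectors into
$$\alpha-\frac{t_0}2(e-e')\qquad\mbox{and}\qquad\alpha+\frac T2(e-e').$$
Their inner product is $n-t_0T/2=0$. The first is a multiple of $2^8\alpha-e+e'$, whose squared length is $2^{16}n+2\le H$. So the projector onto its line in ${\bf C}^d$ is an available test, and we have a contradiction. Theorem 2 is proved.

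\subsection*{Five tests on two qubits}

For Theorem 3(c) we adapt the counting arguments of Galv\~ao and Hardy \cite{galvao} and of Ambainis and Yakary{\i}lmaz \cite{ay}. Their unitary rotation is replaced by a geometric phase \cite{panch}, which the automaton cannot avoid by its choice of outcomes.

The tests will be real $4\times4$ matrices, which we describe by identifying ${\bf R}^4$ with ${\bf C}^2$. Put $\theta=\pi/2^{k+1}$. The test $Z$ projects onto the complex line of $|0\rangle$. For $\omega=0,\pm\theta$, the test $X_\omega$ projects onto the complex line of $|0\rangle+e^{2i\omega}|1\rangle$. The test $Y$ takes the real parts of both coordinates.

After $Z$ and $Y$, the automaton holds the real line of $e^{i\varphi}|z\rangle$, with $z\in\{0,1\}$ and $\varphi\in\{0,\pi/2\}$. A {\em round} consists of the tests $X_\omega,X_0,Z$, where $\omega=\theta$ if $z=0$ and $\omega=-\theta$ if $z=1$. Up to nonzero real factors, the three successive amplitudes are
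$$e^{-2i\omega z},\qquad e^{i\omega}\ \mbox{ or }\ ie^{i\omega},\qquad1.$$
So every round increases $\varphi$ by $\theta$ or by $\theta+\pi/2$, modulo $\pi$.

The state at the start of a round determines $z$, through its answer to $Z$. It therefore determines the next such state and the increase of $\varphi$. These states eventually cycle, with some period $l$ not exceeding the number of states. Let $\Delta$ be the increase of $\varphi$ during one period. It lies in the cyclic group of order $2^{k+1}$ generated by $\theta$ modulo $\pi$.

If $\Delta\ne0$, some multiple of $\Delta$ equals $\pi/2$. Consider a round in the cycle at which $\varphi\in\{0,\pi/2\}$; this happens every $2^k$ rounds. Its state recurs later with $\varphi$ shifted by $\pi/2$, and then no answer to $Y$ is sound. Hence $\Delta=0$. It follows that $l\theta$ is a multiple of $\pi/2$, so $l\ge2^k$.

\section{Should one blame contextuality?}

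Dimension three is also where the Kochen-Specker theorem begins. One might therefore suspect that contextuality is what makes the memory unbounded. It is not.

The contextuality and compatibility conditions of \cite{kleinmann} ask for less than soundness. Every run of consecutive, mutually commuting tests must have possible outcomes. And a repeated test must give the same answer if it commutes with all the tests in between. The authors of \cite{tkc} observed that such conditions seem considerably cheaper than all certain predictions, and suggested studying the gap. By Theorem 3(b) and the next result, the gap is infinite for every $d\ge3$.

\begin{theorem}
For every $d$ there is one finite automaton which satisfies the contextuality and compatibility conditions for all tests on ${\bf C}^d$.
\end{theorem}

Put $\gamma=1/(3\sqrt d)$ and use the operator norm. There is an $\eta$ with $0<\eta\le4\gamma$ and the following property: if a set of projectors has all commutators of norm at most $\eta$, then in some orthonormal basis each member is within $\gamma$ of a diagonal projector. Otherwise the closures of a sequence of counterexamples with $\eta\to0$ would have a subsequence converging in the Hausdorff metric. The limit would be a commuting family, and its common eigenbasis would serve for the late terms.

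Take a finite $\eta/4$-net of projectors, closed under complements. The states of the automaton are those subsets $L$ of the net whose commutators have norm at most $\eta$, and for which some unit vector $\psi$ satisfies $\|E\psi-\psi\|\le\gamma$ for all $E\in L$. The initial state is empty.

On input $P$, choose a net point $\hat P$ within $\eta/4$ of $P$. Discard the members of $L$ whose commutator with $\hat P$ has norm greater than $\eta$. Take a basis as above for the survivors together with $\hat P$, and in it a vector $b$ with $|\langle b,\psi\rangle|\ge1/\sqrt d$. The diagonal approximation of a survivor moves $\psi$ by at most $2\gamma<1/\sqrt d$, so it must fix $b$. Hence every survivor moves $b$ by at most $\gamma$. So does one of $\hat P$ and $I-\hat P$. Answer accordingly, and add that projector to the survivors. The result is again a state.

At any moment, consider the past outcome projectors which commute with all later tests. Their net points have never been discarded, because rounding changes a commutator by at most $\eta$. So these projectors commute with each other and move the current $\psi$ by at most $2\gamma$. The argument just given, applied in a common eigenbasis, shows that they fix a common nonzero vector. Both conditions follow. The unbounded cost thus comes from sequences of complementary tests.

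Where is undecidability in all this? A finite game always exists, but the smallest one cannot be computed. The argument follows Eisert, M\"uller and Gogolin \cite{emg} in using Paterson's theorem \cite{paterson}: it is undecidable whether some product of given integer $3\times3$ matrices $M_1,\ldots,M_m$ vanishes.

Choose an integer $D$ such that every $D^2I-M_j^TM_j$ is positive definite. Write each of these matrices as a sum of terms $\beta xx^T$, with rational $\beta>0$ and rational $x\ne0$. For each term take a nonzero rational $w\perp x$, and write $\beta/|w|^2$ as a sum of four rational squares $c_l^2$. Then $M_j/D$, together with all the matrices $c_lwx^T/D$, forms a measurement. The added matrices have square zero, so a sound one-state automaton must always answer $M_j/D$. Hence $N=1$ if and only if no product of the $M_j$ vanishes. For general rational measurements on ${\bf C}^3$, the question whether $N=1$ is therefore undecidable.

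One limitation should be kept in mind. The lower bounds concern probabilities which are exactly zero, and they depend on the exact tests. Meyer's observation \cite{meyer} extends to sequences, as follows. The unitaries $U=(I-2B)(I+2B)^{-1}$, with $B$ skew-Hermitian over ${\bf Q}(i)$ and with odd denominators, are dense. They reduce to the identity modulo $1+i$. Conjugating diagonal projectors by them gives a dense family of tests, for which the automaton of Section 2 never leaves the state of a coordinate vector. So we claim no robustness against imprecise measurements.

Some quantitative questions also remain. We have not closed the gap between $\sqrt m$ and $m$ for a spin-one particle. Nor have we determined the exact exponent of $H$, which for fixed $d\ge22$ lies between $d-21$ and $d-1$.

We can now answer the question in the title. There is a finite automaton behind every finite quantum experiment, in any dimension. From dimension three on, no single automaton serves all experiments. And one which serves all tests of a given precision needs, to leading order, as many bits as it takes to write down a wave function modulo a prime.

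\end{document}
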